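\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}

\title{Total-colouring unichord-free graphs and 3-colourable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
A graph is \emph{unichord-free} if no cycle in it has exactly one chord.
Machado, de Figueiredo and Trotignon proved that four colours suffice to total-colour every connected $\{$square,unichord$\}$-free graph of maximum degree~3 other than $K_4$.
We treat unichord-free graphs that may contain squares.
We show that every connected non-complete $\{K_{2,3}$,unichord$\}$-free graph of maximum degree $\Delta\geq 3$ has total chromatic number $\Delta+1$, and that the graphs that can replace $K_{2,3}$ in this statement are exactly its induced subgraphs.
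In fact, it is enough to exclude the copies of $K_{2,3}$ in which two vertices of the larger side are joined by an outside path.
We also prove the Total Colouring Conjecture for all unichord-free graphs, by proving it for every graph of chromatic number at most~3.
\end{abstract}

\section{Introduction}
\label{s:introduction}

All graphs considered here are finite and simple.
The \emph{elements} of a graph $G$ are its vertices and its edges.
We write $G[X]$ for the subgraph induced by a set $X$ of vertices, and $\Delta(G)$ for the maximum degree.
A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$, and \emph{3-colourable} if its vertex set is the union of three stable sets.

In an \emph{edge-colouring}, edges with a common end must have different colours.
Vizing~\cite{Vizing} proved that $\Delta(G)+1$ colours are always enough, and $G$ is \emph{Class~1} when $\Delta(G)$ colours are.
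A \emph{total-colouring} colours all the elements so that adjacent or incident elements have different colours, and the \emph{total chromatic number} $\chi_T(G)$ is the smallest number of colours for which this can be done.
At least $\Delta(G)+1$ colours are needed, and $G$ is \emph{Type~1} when they suffice.
The Total Colouring Conjecture (TCC) of Behzad~\cite{Behzad} and Vizing~\cite{Vizing68} asserts that $\chi_T(G)\leq\Delta(G)+2$ for every graph~$G$.

The TCC is immediate for bipartite graphs.
It is known for complete multipartite graphs (see~\cite{Yap}), for $\Delta\leq5$ (see~\cite{Kostochka}), and, by recent work of Chen, Folz and Shan~\cite{CFS}, for graphs of sufficiently large order $n$ with $\Delta\geq(n-1)/2$.
It also holds for the 4-colourable graphs that are Class~1 (see~\cite{CW}), and Zhu~\cite{Zhu} weakened the Class~1 hypothesis in order to handle maximal planar graphs of maximum degree~6.
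Further cases are surveyed in~\cite{Survey}.
A general proof was announced in the preprint~\cite{Murthy}; the later literature still treats the conjecture as open, and we make no use of that preprint.

A graph is \emph{unichord-free} if none of its cycles has exactly one chord, and \emph{chordless} if none of its cycles has a chord.
A \emph{square} is a chordless cycle of length four.
Trotignon and Vu\v{s}kovi\'c~\cite{tv} described the structure of unichord-free graphs.
Deciding whether such a graph is Type~1 is NP-complete~\cite{Total-tv}, but three results identify connected non-complete unichord-free graphs that are always Type~1.
Machado and de Figueiredo~\cite{Total-tv} handled the square-free ones with $\Delta\geq4$.
Machado, de Figueiredo and Trotignon handled the chordless ones with $\Delta\geq 3$ in~\cite{Chordless}, and the square-free ones with $\Delta=3$ in~\cite{MFT}.
The last result is our starting point, and we go beyond it in two ways.

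First, we enlarge the class for which $\Delta+1$ colours suffice.
Call an induced $K_{2,3}$ of $G$ \emph{linked} if some path of $G$ joins two vertices of its side of size three and contains no other vertex of the $K_{2,3}$.
Let $\cC$ be the class of unichord-free graphs with no linked $K_{2,3}$.
This class is closed under taking induced subgraphs.
It contains the $\{K_{2,3}$,unichord$\}$-free graphs, and so the $\{$square,unichord$\}$-free graphs.
It also contains the chordless graphs, because the union of a linked $K_{2,3}$ and its path has a Hamiltonian cycle with chords.
We prove that every connected non-complete graph of $\cC$ with $\Delta\geq3$ is Type~1 (Theorem~\ref{t:main}).
This contains the three results above, and it determines all the graphs that can replace the square in the theorem of~\cite{MFT} (Corollary~\ref{c:sharp}).
It also shows that the total chromatic number can be computed in polynomial time in $\cC$, where edge-colouring is NP-complete by~\cite{Edge-tv}.

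Second, we prove that $\Delta+2$ colours suffice for every unichord-free graph (Corollary~\ref{c:tcc}), a bound attained by $K_{3,3}$.
This follows from a much more general statement: \emph{every 3-colourable graph satisfies the TCC} (Theorem~\ref{t:three}).
To our knowledge, neither statement was known.
Table~\ref{t:status} compares the old and the new results.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}
\hline
Class & Total chromatic number\\
\hline\hline
$\{$square,unichord$\}$-free, $\Delta\geq4$ & $\Delta+1$~\cite{Total-tv}\\
$\{$square,unichord$\}$-free, $\Delta=3$ & $\Delta+1$~\cite{MFT}\\
chordless & $\Delta+1$~\cite{Chordless}\\
unichord-free with no linked $K_{2,3}$ & $\Delta+1$ (Theorem~\ref{t:main})\\
unichord-free & at most $\Delta+2$ (Corollary~\ref{c:tcc})\\
3-colourable & at most $\Delta+2$ (Theorem~\ref{t:three})\\
\hline
\end{tabular}
\caption{Total-colouring connected non-complete graphs with $\Delta\geq3$.}
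\label{t:status}
\end{table}

Section~\ref{s:structural} derives a decomposition of the graphs of $\cC$, and Section~\ref{s:type1} uses it to colour them with $\Delta+1$ colours.
Section~\ref{s:tcc} deals with the TCC; the proof for 3-colourable graphs can be read on its own.

\section{Decomposing unichord-free graphs with no linked $K_{2,3}$}
\label{s:structural}

We recall what is known about the structure of unichord-free graphs, and then specialise it to~$\cC$.

\subsection{Decomposition theorem}

Our terminology follows~\cite{MFT}.
Vertices of degree at least~3 are \emph{branch vertices}, and a graph is \emph{sparse} if no two of them are adjacent.
A \emph{branch} is a path between two branch vertices all of whose internal vertices have degree~2.
We call a branch $L$ \emph{long} if its set $L^\circ$ of internal vertices is non-empty.
If $G$ is 2-connected and not a cycle, its \emph{reduced graph} is obtained by replacing each long branch with a path of length~2.
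A \emph{2-extension} of a graph is obtained from one of its induced subgraphs by repeatedly subdividing edges that have an end of degree~2.
Three decompositions are needed.

\begin{itemize}
\item A \emph{1-cutset} of a connected graph is a vertex whose deletion disconnects it.

\item A \emph{proper 2-cutset} of a 2-connected graph $G$ is a pair $p,q$ of non-adjacent vertices such that the other vertices can be partitioned into non-empty sets $X$ and $Y$, with no edge between them, where neither $G[X\cup\{p,q\}]$ nor $G[Y\cup\{p,q\}]$ is a $pq$-path.
We call $(X,Y,p,q)$ a \emph{split}.
By 2-connectivity, both of these subgraphs contain a $pq$-path, and so $|X|,|Y|\geq2$.

\item A \emph{proper 1-join} consists of a partition $(X,Y)$ of the vertex set and of stable sets $A\subseteq X$ and $B\subseteq Y$, each of size at least~2, such that $x\in X$ and $y\in Y$ are adjacent exactly when $x\in A$ and $y\in B$.
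\end{itemize}

We use the theorem of~\cite{tv} in the form given in~\cite[Theorem~2]{MFT}.

\begin{theorem}[\cite{tv,MFT}]
\label{t:decomposition}
A 2-connected unichord-free graph with no proper 2-cutset and no proper 1-join is complete, or sparse, or a 2-extension of the Petersen graph or of the Heawood graph.
\end{theorem}

\subsection{Basic graphs and extremal decomposition}

For $n\geq2$, let $R_n$ be the graph formed by a cycle $v_0v_1\dots v_{2n-1}v_0$, the \emph{rim}, and $n$ paths $L_0,\dots,L_{n-1}$ of length~2, the \emph{diagonals}, where $L_i$ joins $v_i$ to $v_{i+n}$ through a new vertex.
So $R_2$ is $K_{3,3}$ minus an edge, and $R_3$ is the Petersen graph minus a vertex.

For $n\in\{3,4\}$, let $R_n^-$ be $R_n$ minus the internal vertex of one diagonal.
Its branch vertices induce two disjoint paths on $n-1$ vertices.
Each end of one path is joined to each end of the other by a long branch, which we call a \emph{side branch}.
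Reversing either path defines an automorphism, so the four side branches are equivalent.
The graph $R_4^-$ has one more long branch, the \emph{middle branch}, which joins the centres of the two paths.

Let $H^*$ be the Heawood graph minus a vertex.
The Heawood graph is the incidence graph of the Fano plane, and deleting a point gives the following description.
There are four vertices $a,b,c,d$; for each pair $x,y$ of them there is a vertex $w_{xy}$ adjacent to $x$ and $y$; and three long branches of length~2 join $w_{ab}$ to $w_{cd}$, $w_{ac}$ to $w_{bd}$, and $w_{ad}$ to $w_{bc}$.

A graph is \emph{basic} if it is 2-connected, is not a cycle, and satisfies one of the following:
\begin{itemize}
\item it is sparse;
\item its reduced graph is $R_3$, $R_3^-$, $R_4$, $R_4^-$ or $H^*$;
\item its reduced graph is $R_2$, and both of its long branches have at least two internal vertices.
\end{itemize}

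\begin{lemma}
\label{l:basic}
A 2-connected graph $G\in\cC$ with no proper 2-cutset is a complete graph, a cycle, the Petersen graph, the Heawood graph, or a basic graph.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:decomposition}, there are two cases to consider.

\medskip\noindent{\bf Case 1:} $G$ has a proper 1-join $(X,Y,A,B)$, say with $|A|\leq|B|$.
Pick distinct $a,a'\in A$.
Suppose that $|B|\geq3$.
Since no $K_{2,3}$ is linked, no path between two vertices of $B$ has its interior disjoint from $B\cup\{a,a'\}$.
Hence $A=\{a,a'\}$.
Also $Y=B$, because a component of $G[Y\setminus B]$ would have two neighbours in $B$.
So in all cases $|A|=2$, and either $Y=B$ or $|B|=2$.

The graph $G[Y\cup A]$ contains a square, and $A$ is not a proper 2-cutset.
Therefore $X=A$ or $G[X]$ is an $aa'$-path.
If $Y=B$, then only $a$ and $a'$ can be branch vertices, and $G$ is sparse.
Otherwise $|B|=2$, and by the same argument $G[Y]$ is a path between the two vertices of $B$.
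If $X=A$, then $G$ is again sparse.
If not, the reduced graph of $G$ is $R_2$.
A long branch of length~2 would form with the rim a $K_{2,3}$ linked by the other long branch, so $G$ is basic.

\medskip\noindent{\bf Case 2:} $G$ is a 2-extension of the Petersen or the Heawood graph.
These graphs are cubic, so if no vertex is deleted then $G$ is one of them.
Otherwise $G$ is obtained from a 2-connected induced subgraph of $R_3$ or $H^*$ by subdividing edges with an end of degree~2.
Let $\cF$ consist of the sparse graphs and the graphs whose reduced graph is $R_3$, $R_3^-$, $R_4$, $R_4^-$ or $H^*$.
The subdivisions preserve membership in $\cF$, so it is enough to prove that every 2-connected induced subgraph $J'$ of a graph $J\in\cF$ is in $\cF$.

We use induction on $|V(J)|$.
We may assume that $J$ is not sparse and that some vertex $x$ of $J$ is not in $J'$.
Suppose that $x$ lies on a long branch $L$, possibly as an end.
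Since $J'$ has minimum degree at least~2, it is an induced subgraph of $J-L^\circ$.
At the level of reduced graphs, the deletion of $L^\circ$ acts as follows:
\[
H^*\to R_4,\qquad R_4\to R_4^-,\qquad R_3\to R_3^-,\qquad R_3^-\to\text{sparse},
\]
while $R_4^-$ becomes $R_3^-$ if $L$ is a side branch, and becomes sparse if $L$ is the middle branch.
(For $H^*$, when $L$ joins $w_{ab}$ to $w_{cd}$, the rim is $a\,w_{ac}\,c\,w_{bc}\,b\,w_{bd}\,d\,w_{ad}\,a$.)
So $J-L^\circ\in\cF$, and the induction hypothesis applies.
If $x$ lies on no long branch, then the reduced graph of $J$ is $H^*$ and, up to symmetry, $x=d$.
Then $J-x$ has reduced graph $R_3$, with rim $a\,w_{ab}\,b\,w_{bc}\,c\,w_{ac}\,a$, and the induction hypothesis applies again.
\end{proof}

The next lemma uses a split with a smallest side, as do the extremal decompositions of~\cite{tv,MFT}.
We complete that side with a path of the graph itself instead of a marker vertex, so that the result stays in $\cC$.

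\begin{lemma}
\label{l:extremal}
Let $G\in\cC$ be 2-connected, and suppose that $G$ is not a complete graph, a cycle, the Petersen graph or the Heawood graph.
Then $G$ has a basic induced subgraph $J$, with a long branch $L$ of $J$, such that no vertex of $V(J)\setminus V(L)$ has a neighbour outside $J$.
\end{lemma}

\begin{proof}
If $G$ has no proper 2-cutset, then by Lemma~\ref{l:basic} we may take $J=G$ and any long branch.
Otherwise, choose a split $(X,Y,p,q)$ with $|X|$ minimum, and let $L$ be a shortest $pq$-path with interior in $Y$.

We claim that each of $p,q$ has at least two neighbours in $X$.
Suppose that $p'$ is the only neighbour of $p$ in $X$.
If $p'$ is not adjacent to $q$, then $(X\setminus\{p'\},Y\cup\{p\},p',q)$ is a split, against the choice of $X$.
If $p'$ is adjacent to $q$, note that every component of $G[X\setminus\{p'\}]$ has both $p'$ and $q$ as neighbours.
Take a shortest $p'q$-path with non-empty interior in $X\setminus\{p'\}$.
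With $L$ and $pp'$ it forms a cycle whose only chord is $p'q$, a contradiction.
This proves the claim.
The argument also shows that any 2-connected unichord-free graph with a proper 2-cutset has one that consists of two branch vertices.

Let $J=G[X\cup V(L)]$.
Then $J\in\cC$, and $L$ is a long branch of $J$ by the claim.
Also $J$ is 2-connected: by the 2-connectivity of $G$, each vertex of $X$ lies on a $pq$-path with interior in $X$, and this path forms a cycle with $L$.

Suppose that $J$ has a proper 2-cutset, and take a split $(X_1,X_2,u,v)$ of $J$ in which $u,v$ are branch vertices of $J$.
Then $L^\circ$ avoids $u$ and $v$, so up to symmetry $L^\circ\subseteq X_2$.
Hence $p,q\notin X_1$ and $X_1\subseteq X$.
It follows that $(X_1,X_2\cup Y,u,v)$ is a split of $G$, so $X_1=X$ by minimality.
As $p$ and $q$ have neighbours in $X$, we get $\{u,v\}=\{p,q\}$.
But then $J[X_2\cup\{u,v\}]$ is the path $L$, a contradiction.

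So Lemma~\ref{l:basic} applies to $J$.
Among the graphs it lists, only the basic ones have a long branch.
Finally, $V(J)\setminus V(L)=X$, and all neighbours of $X$ are in $J$.
\end{proof}

\section{Total-colouring unichord-free graphs with no linked $K_{2,3}$}
\label{s:type1}

This section is devoted to the following result.
The main theorem of~\cite{MFT} is the case where $k=3$ and $G$ is square-free.

\begin{theorem}
\label{t:main}
Let $k\geq3$, and let $G$ be a unichord-free graph of maximum degree at most $k$ with no $K_{k+1}$ and no linked $K_{2,3}$.
Then $\chi_T(G)\leq k+1$.
In particular, every connected non-complete graph of $\cC$ with maximum degree at least~3 is Type~1.
\end{theorem}

The difficult case is $k=3$.
In~\cite{MFT}, the basic side of a 2-cutset is coloured so as to behave like one vertex of degree~2.
In the presence of squares, replacing it with such a vertex may create a linked $K_{2,3}$.
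We show instead that the basic side can be adapted to \emph{every} colouring of the rest of the graph, so that it can simply be deleted.
We need three lemmas.
The first is standard, and the second is a variant of the path lemma of~\cite{Chordless,MFT}.

\begin{lemma}
\label{l:standard}
We have $\chi_T(K_n)\leq n+1$.
If $G$ has maximum degree at most $k$ and is the union of two $(k+1)$-total-colourable graphs that share exactly one vertex, then $G$ is $(k+1)$-total-colourable.
\end{lemma}

\begin{proof}
Let $m\in\{n,n+1\}$ be odd.
Number the vertices of $K_n$ from $1$ to $n$, and give colour $2i$ to vertex $i$ and colour $i+j$ to edge $ij$, modulo $m$.
For the second statement, permute the colours in one of the two graphs so that the shared vertex has the same colour in both, and its at most $k$ edges have distinct colours.
\end{proof}

In the next two lemmas the colours are $1,2,3,4$.
Let $x_0x_1\dots x_rx_{r+1}$ be a path with $r\geq1$, in which $x_0$, $x_0x_1$, $x_rx_{r+1}$, $x_{r+1}$ have colours $\alpha,\beta,\gamma,\delta$, where $\alpha\neq\beta$ and $\gamma\neq\delta$.
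The word $\alpha\beta\gamma\delta$ is the \emph{pattern} of the path.
The path is \emph{extendable} if these four colours are part of a 4-total-colouring of it.
A pattern is
\begin{itemize}
\item of \emph{kind I} if $\beta=\gamma$;
\item of \emph{kind II} if $\beta\neq\gamma$ and $\alpha=\delta$;
\item of \emph{kind III} if $\beta\neq\gamma$ and $\alpha\neq\delta$.
\end{itemize}
It is \emph{good} if $\beta\neq\gamma$ and it uses exactly three colours.
These notions are invariant under reversing the path and under permuting the colours.

\begin{lemma}
\label{l:path}
A path with $r$ internal vertices and pattern $\alpha\beta\gamma\delta$ is extendable in each of the following cases:
\begin{enumerate}
\item[(a)] $r=1$, $\beta\neq\gamma$, and the pattern uses at most three colours;
\item[(b)] $r\geq2$, and $\alpha\neq\gamma$ or $\beta\neq\delta$.
\end{enumerate}
In particular, a path with a good pattern is extendable, whatever its length.
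\end{lemma}

\begin{proof}
In case (a), give $x_1$ an unused colour.
In case (b), we may assume $\alpha\neq\gamma$ by symmetry, and we use induction on $r$.
Let $r=2$.
If $\beta\neq\gamma$, give $x_1$ the colour $\gamma$; otherwise give it any colour outside $\{\alpha,\beta\}$.
At most three colours are now forbidden for $x_2$, so we can colour it.
Two of $x_0x_1$, $x_1$, $x_2x_3$ have the same colour, so a colour is left for $x_1x_2$.
If $r\geq3$, give $x_1$ a colour outside $\{\alpha,\beta,\gamma\}$, colour $x_1x_2$ differently from $x_1$ and $x_0x_1$, and apply the induction hypothesis to $x_1\dots x_{r+1}$.
\end{proof}

Let $J$ be a basic graph of maximum degree~3.
A \emph{frame colouring} of $J$ colours the branch vertices and the edges incident to them, so that adjacent branch vertices have different colours, and each branch vertex and its three edges use all four colours.
It gives a pattern to every long branch.

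\begin{lemma}
\label{l:kinds}
Let $J$ be a basic graph of maximum degree~3, and let $L$ be a long branch of $J$.
For each of the three kinds, $J$ has a frame colouring in which the pattern of $L$ is of that kind and all other long branches are extendable.
\end{lemma}

\begin{proof}
Extendability will always follow from Lemma~\ref{l:path}.

\medskip\noindent{\bf Case 1:} $J$ is sparse.
We start from the colouring used in~\cite{Chordless,MFT}.
The reduced graph is bipartite, so by K\H{o}nig's theorem it has an edge-colouring with colours $1,2,3$.
Copy these colours to the first and last edges of the branches of $J$, and give colour~4 to all branch vertices.
Every pattern is good and of kind~II.

Let $p$ be an end of $L$, and let $L'$, $L''$ be the other two branches at $p$.
After permuting $1,2,3$ and naming $L',L''$ suitably, the patterns of $L,L',L''$, read from $p$, are $4124$, $42\mu4$, $43\nu4$, with $\mu\in\{1,3\}$ and $\nu\in\{1,2\}$.
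We recolour only $p$ and its three edges, that is, the first two letters of these patterns.
No branch vertex is adjacent to $p$, so any use of four distinct colours gives a frame colouring.
We choose the new patterns of $L,L',L''$ as follows.
\[
\begin{array}{|l|l|l|}
\hline
 & \text{kind I} & \text{kind III}\\
\hline\hline
\mu=3 & 3224,\ 3134,\ 34\nu4 & 3124,\ 3234,\ 34\nu4\\
\mu=1,\ \nu=2 & 1224,\ 1314,\ 1424 & 1324,\ 1214,\ 1424\\
\mu=\nu=1,\ L'\text{ of length }2 & 1224,\ 1414,\ 1314 & 1424,\ 1214,\ 1314\\
\mu=\nu=1,\ L'\text{ longer} & 4224,\ 4114,\ 4314 & 1424,\ 1214,\ 1314\\
\hline
\end{array}
\]
The patterns of $L'$ and $L''$ are good, except for $1414$ and $4114$, which are covered by Lemma~\ref{l:path}(a) and~(b) respectively.

\medskip\noindent{\bf Case 2:} the reduced graph of $J$ is $R_n$ or $R_n^-$.
Each row of Table~\ref{t:rims} lists the colours of $v_0,v_0v_1,v_1,v_1v_2,\dots$ around the rim.
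Any three cyclically consecutive letters are distinct, so this is a total-colouring of the rim.
Giving the third edge at each $v_i$ the only remaining colour yields a frame colouring of $R_n$.
The table shows the resulting patterns of the diagonals, and of some of the paths $Q_i=v_{i-1}v_iv_{i+1}$.

\begin{table}[ht]
\centering
\footnotesize
\begin{tabular}{|c|c|l|l|l|l|}
\hline
Row & $n$ & Rim & $L_0,\dots,L_{n-1}$ & $Q_1,Q_{n+1}$ & $Q_2,Q_{n+2}$\\
\hline\hline
1 & 2 & 41 32 41 23 & 4234, 3442 & & \\
2 & 2 & 21 32 43 14 & 2314, 3421 & & \\
\hline
3 & 3 & 43 21 34 13 24 32 & 4121, 2412, 3213 & 4313, 1343 & \\
4 & 3 & 12 41 32 13 21 43 & 1441, 4342, 3424 & 1213, 1314 & \\
\hline
5 & 4 & 31 42 13 21 42 13 41 24 & 3234, 4341, 1424, 2432 & 3121, 4234 & 4232, 1312\\
6 & 4 & 12 41 32 41 32 13 41 23 & 1443, 4341, 3424, 4342 & 1213, 3234 & 4124, 1312\\
\hline
\end{tabular}
\caption{Frame colourings of $R_2$, $R_3$ and $R_4$.}
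\label{t:rims}
\end{table}

For $R_2$, all three kinds occur in rows 1 and 2, and a rotation exchanges the diagonals.
Both long branches of $J$ have at least two internal vertices, so Lemma~\ref{l:path}(b) applies to each of the four patterns.

In rows 3 to 6, all listed patterns are good, except those of $L_0$ in rows 4 and 6, which are of kind~I.
So the lengths of the long branches of $J$ play no role, and it is enough to treat $L$ up to an automorphism of the reduced graph.

For $n=3$, kinds I, II and III are given by $L_0$ in row~4, $L_2$ in row~3 and $L_0$ in row~3.
This settles $R_3$, whose diagonals are equivalent.
Deleting $L_1^\circ$ turns $Q_1$ and $Q_4$ into long branches, and their patterns are good.
This settles $R_3^-$, whose long branches are also equivalent.

For $n=4$, kinds I, II and III are given by $L_0$ in row~6, $L_3$ in row~5 and $L_0$ in row~5.
This settles $R_4$.
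We may obtain $R_4^-$ by deleting either $L_1^\circ$ or $L_2^\circ$, and in both cases the two new long branches have good patterns.
In the first case $L_0$ is a side branch and $L_3$ is the middle branch, and in the second case their roles are exchanged.
So each kind is obtained both on a side branch and on the middle branch.

\medskip\noindent{\bf Case 3:} the reduced graph of $J$ is $H^*$.
In column $xy$ below we list the colours of $x$, $xw_{xy}$, $w_{xy}$, $w_{xy}y$, $y$.
The third edge at $w_{xy}$ takes the remaining colour.
The last column gives the patterns of the long branches, read from $w_{ab}$, $w_{ac}$ and $w_{ad}$.
\[
\begin{array}{|cc|cc|cc|c|}
\hline
ab & cd & ac & bd & ad & bc & \text{patterns}\\
\hline\hline
43124 & 13412 & 41321 & 41342 & 42132 & 43241 & 1424,\ 3423,\ 1412\\
12342 & 34234 & 14213 & 21324 & 13214 & 23423 & 3112,\ 2343,\ 2414\\
\hline
\end{array}
\]
Both rows are frame colourings.
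In the first, all patterns are good and kinds II and III both occur.
In the second, one pattern is of kind~I and the other two are good.
The three long branches are equivalent under permutations of $a,b,c,d$, so we are done.
\end{proof}

\subsection*{Proof of Theorem~\ref{t:main}}

\begin{proof}
We fix $k$ and use induction on $|V(G)|$; the hypotheses are inherited by induced subgraphs.
We may assume that $G$ is connected and, by Lemma~\ref{l:standard}, that it is not complete and is 2-connected.
Cycles, the Petersen graph and the Heawood graph are 4-total-colourable (for the last two, see~\cite[Figure~1]{MFT}).
So we may take $J$ and $L$ as in Lemma~\ref{l:extremal}.
Let $p,q$ be the ends of $L$, and let $D=J-L^\circ$.
Every vertex of $D$ other than $p$ and $q$ has the same neighbours in $D$, in $J$ and in $G$.

\medskip\noindent{\bf Case 1:} $k=3$.
Let $u$ and $v$ be the neighbours of $p$ and $q$ on $L$, where possibly $u=v$.
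As $p$ and $q$ already have degree~3 in $J$, the only edges of $G$ that leave $D$ are $pu$ and $qv$.
By induction, $G-V(D)$ has a 4-total-colouring $\varphi$.
Choose colours $\beta$ for $pu$ and $\gamma$ for $qv$ that create no conflict at $u$ or $v$; this is possible because these vertices have degree at most~3.

Take a frame colouring of $J$ given by Lemma~\ref{l:kinds}, and extend it to all long branches other than $L$.
This colours $D$ and the edges $pu,qv$.
If the pattern of $L$ is $\alpha\beta\gamma\delta$ with
\begin{equation}
\label{e:fit}
\alpha\neq\varphi(u)\quad\text{and}\quad\delta\neq\varphi(v),
\end{equation}
then this colouring and $\varphi$ form a 4-total-colouring of $G$.
We obtain such a pattern by choosing the kind and permuting the colours.

If $\beta=\gamma$, take kind~I, with pattern $\alpha\beta\beta\delta$.
Of the six permutations that fix $\beta$, two send $\alpha$ to $\varphi(u)$ and two send $\delta$ to $\varphi(v)$.
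Any of the others gives~\eqref{e:fit}.

If $\beta\neq\gamma$ and some colour $\alpha$ is outside $\{\varphi(u),\beta,\gamma,\varphi(v)\}$, take kind~II, with pattern $\alpha\beta\gamma\alpha$.

Otherwise, we may assume $\beta=1$, $\gamma=2$, $\varphi(u)=3$ and $\varphi(v)=4$.
Take kind~III, with pattern $\alpha12\delta$.
If~\eqref{e:fit} fails, then $\alpha=3$ or $\delta=4$.
Since $\alpha\neq\delta$, this implies $\alpha\neq4$ and $\delta\neq3$, so~\eqref{e:fit} holds after colours 3 and 4 are exchanged.

\medskip\noindent{\bf Case 2:} $k\geq4$.
Two classical reductions suffice (see~\cite{BKW,CW}).
Suppose first that $G$ has a vertex $x$ of degree~2, with neighbours $y$ and $z$, where $y$ has degree less than $k$.
Colour $G-x$ by induction, and then colour $xz$, $xy$ and $x$ in this order.
At most $k$, $k$ and $4$ colours are forbidden respectively, so this succeeds.

So assume that there is no such vertex $x$.
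A basic graph that is not sparse has maximum degree~3 and has two long branches with no common end.
If $J$ were such a graph, some long branch would have an end $y\notin\{p,q\}$, and the neighbour of $y$ on that branch could serve as $x$.
Hence $J$ is sparse.
The graph $D$ has minimum degree at least~2, so it contains a cycle $C$.
Let $Z$ be the set of vertices of $C$ that have degree~2 in $J$.
They have degree~2 in $G$, so $Z$ is stable by our assumption.
Since $J$ is sparse, $V(C)\setminus Z$ is stable too.
Thus $C$ is even, and every second vertex of $C$ is in $Z$.

Colour $G-Z$ by induction.
Each vertex of $V(C)\setminus Z$ has at most $k-2$ coloured edges, so at least two colours are available for each edge of $C$.
The edges of an even cycle can be coloured from any lists of size two~\cite{ERT}.
Finally, at most four of the $k+1\geq5$ colours are forbidden for each vertex of $Z$.
\end{proof}

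We can now say exactly how far the exclusion of the square can be relaxed to the exclusion of another single graph.

\begin{corollary}
\label{c:sharp}
For a graph $H$, the following are equivalent:
\begin{enumerate}
\item[(i)] $H$ is an induced subgraph of $K_{2,3}$;
\item[(ii)] every connected non-complete $\{H$,unichord$\}$-free graph with $\Delta\geq3$ is Type~1;
\item[(iii)] every connected non-complete $\{H$,unichord$\}$-free graph with $\Delta=3$ is Type~1.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{t:main} shows that (i) implies (ii), which implies (iii).
Assume (iii), and let $xy$ be an edge of $K_{3,3}$.
Both $K_{3,3}$ and $K_{3,3}-xy$ are unichord-free, since their cycles of length~4 have no chord and their cycles of length~6 have at least two.
Neither is 4-total-colourable; this is known (see~\cite{Yap}), and here is a short argument.
In a total-colouring of $K_{3,3}-xy$, a colour class whose vertices all lie on one side has at most three elements.
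Any other class consists of $x$, $y$ and at most two edges.
So four classes cover at most 13 of the 14 elements.

Hence $H$ is an induced subgraph of both graphs.
It is therefore a proper induced subgraph of $K_{3,3}$, which gives (i).
\end{proof}

\section{Total-colouring 3-colourable graphs}
\label{s:tcc}

We now prove the TCC for 3-colourable graphs, and deduce it for unichord-free graphs.

\begin{theorem}
\label{t:three}
Every 3-colourable graph $G$ satisfies $\chi_T(G)\leq\Delta(G)+2$.
\end{theorem}

The known argument for 4-colourable Class~1 graphs (see~\cite{CW,Zhu}) recolours two classes of an edge-colouring with the four vertex colours.
We borrow this idea.
However, we must start from $\Delta+1$ edge classes, so only three colours are left for the vertices and the two recoloured classes.
To make room, we let a stable set of vertices, meeting every edge of one of the two classes, take colours from the edge-colouring.
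Two lemmas prepare this.

\begin{lemma}
\label{l:matching}
Every 3-colourable graph $G$ has a stable set $S$ and an inclusion-wise maximal matching $M$ such that every edge of $M$ has an end in $S$.
\end{lemma}

\begin{proof}
Let $W$ be a colour class of a 3-colouring, so that $B=G-W$ is bipartite.
By K\H{o}nig's matching theorem, $B$ has a matching $M_B$ and a vertex cover $K$ of the same size.
So each edge of $M_B$ has exactly one end in $K$, and $M_B$ covers $K$.
The set $S=V(B)\setminus K$ is stable and meets every edge of $M_B$.
Extend $M_B$ to a maximal matching $M$ of $G$.
An edge of $M\setminus M_B$ has no end in $K$ and at most one end in $W$, so it has an end in $S$.
\end{proof}

In an edge-colouring, a vertex \emph{misses} a colour if none of its edges has that colour.
We use the following form of Vizing's theorem, due to Fournier~\cite{Fournier}: a graph whose vertices of maximum degree form a stable set is Class~1.

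\begin{lemma}
\label{l:kempe}
Let $G$ be a 3-colourable graph of maximum degree $\Delta\geq1$.
There are a matching $N$, a stable set $T$ of $G$ meeting every edge of $N$, and an edge-colouring of $G-N$ with colours $0,1,\dots,\Delta-1$, such that every vertex of $T$ misses a colour different from $0$.
\end{lemma}

\begin{proof}
Take $S$ and $M$ as in Lemma~\ref{l:matching}.
The vertices of degree $\Delta$ in $G-M$ are not covered by $M$, so they form a stable set.
Hence $G-M$ has an edge-colouring with $\Delta$ colours, by Fournier's theorem if there is such a vertex, and by Vizing's theorem otherwise.

Consider all pairs formed by a set $N\subseteq M$ and an edge-colouring of $G-N$ with colours $0,\dots,\Delta-1$.
Each end of an edge of $N$ misses at least one colour.
Call an edge of $N$ \emph{bad} if its end in $S$ misses only the colour $0$.
Choose the pair with $|N|$ minimum and, subject to this, with as few bad edges as possible.

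Suppose that $sv\in N$ is bad, with $s\in S$, and let $\alpha$ be a colour missed by $v$.
Then $\alpha\neq0$, for otherwise we could give $sv$ the colour $0$ and remove it from $N$.
In the subgraph formed by the edges of colours $0$ and $\alpha$, the component of $s$ is a path $P$ with $s$ as an end.
Exchange $0$ and $\alpha$ on $P$.
Now $s$ misses $\alpha$, and the set of missed colours has changed only at the two ends of $P$.

If $v$ is not the other end of $P$, then $v$ still misses $\alpha$.
We can then give $sv$ the colour $\alpha$ and remove it from $N$, a contradiction.
If $v$ is the other end of $P$, then $sv$ is no longer bad, and no other edge of $N$ is affected because $N$ is a matching.
This is again a contradiction.

So no edge is bad, and we let $T$ be the set of vertices of $S$ covered by $N$.
\end{proof}

\subsection*{Proof of Theorem~\ref{t:three}}

\begin{proof}
We may assume that $\Delta=\Delta(G)\geq1$.
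Take $N$, $T$ and an edge-colouring of $G-N$ as in Lemma~\ref{l:kempe}.
Let $M_0$ be the matching formed by the edges of colour $0$, and let $F=N\cup M_0$.
We shall use the $\Delta+2$ colours $1,\dots,\Delta-1,a,b,c$.

The edges outside $F$ keep their colours.
Each vertex of $T$ receives a colour from $\{1,\dots,\Delta-1\}$ that it misses.
The other vertices receive colours $a,b,c$ according to a 3-colouring of $G$.
As $T$ is stable, there is no conflict so far.

It remains to edge-colour $F$, where the list of an edge consists of the colours among $a,b,c$ that appear on neither of its ends.
An edge with an end in $T$ has a list of size two.
An edge of $F$ with no end in $T$ has a list of size one, and we call it \emph{tight}.
All tight edges are in $M_0$.
Since $F$ is the union of two disjoint matchings, its components are paths and even cycles, along which the edges of $M_0$ and $N$ alternate.

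Let $x_0x_1$ be a tight edge, and walk along its component, visiting $x_0,x_1,x_2,\dots$ without repeating an edge.
We claim that, for $i\geq1$, we have $x_i\in T$ if and only if $i$ is even.
Indeed, $x_1\notin T$.
If $i$ is odd and $x_i\notin T$, then $x_ix_{i+1}$ is in $N$ and has an end in $T$, so $x_{i+1}\in T$.
If $x_i\in T$, then $x_{i+1}\notin T$ because $T$ is stable.
This proves the claim.
It follows that the walk meets no other tight edge.
It also never returns to $x_0$, since it would do so after an even number of steps, whereas $x_0\notin T$.
The same holds for the walk in the opposite direction.

So the cycles of $F$ contain no tight edge, and each path of $F$ contains at most one.
The cycles are even, and can be coloured from their lists of size two~\cite{ERT}.
On each path, first colour the tight edge, or any edge if none is tight, and then proceed greedily in both directions.
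This completes a total-colouring of $G$.
\end{proof}

\begin{corollary}
\label{c:tcc}
Every unichord-free graph $G$ satisfies $\chi_T(G)\leq\Delta(G)+2$.
\end{corollary}

\begin{proof}
We use two results of Trotignon and Vu\v{s}kovi\'c~\cite{tv}.
A connected unichord-free graph that contains a triangle is complete or has a 1-cutset.
The chromatic number of a unichord-free graph with clique number $\omega$ is at most $\max\{3,\omega\}$.

By induction and Lemma~\ref{l:standard}, applied with $k=\Delta(G)+1$, we may assume that $G$ is connected, is not complete and has no 1-cutset.
Then $G$ is triangle-free, hence 3-colourable, and Theorem~\ref{t:three} applies.
\end{proof}

The proofs of this section are algorithmic.
Starting from $N=M$, each step in the proof of Lemma~\ref{l:kempe} either removes an edge from $N$, or keeps $N$ and lowers the number of bad edges.
So a $(\Delta+2)$-total-colouring is found in polynomial time once a 3-colouring is given.
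For triangle-free unichord-free graphs, a 3-colouring is provided by the polynomial time algorithm of~\cite{tv}.

\end{document}
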